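\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{frontmatter}

\title{A short construction of ground states in Hilbert spaces and of homoclinic layered solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Arkoudis and Smyrnelis on ground states with values in a Hilbert space, and on ground state solutions $u:\R^{d+1}\to\R^m$ of $\Delta u=\nabla W(u)$ converging to a heteroclinic orbit. The hypotheses and conclusions are unchanged, and all dimensions $d\geq 2$ are treated together. We parametrize radial maps by the enclosed volume, and use a deformation which dilates a ball while preserving volume outside it. This deformation shows that the constraint is saturated, and yields the Euler--Lagrange equation with an explicit positive multiplier. In particular, the nondegeneracy of the constraint, which was the delicate point for $d=2$, no longer requires a proof of its own.
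\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper we simplify the construction of ground states carried out by Arkoudis and Smyrnelis in \cite{AS}. Their work extends to Hilbert spaces the constrained minimization method of Coleman, Glaser and Martin \cite{CGM} and of Berestycki and Lions \cite{BL}. The planar version of this method is due to Berestycki, Gallou\"et and Kavian \cite{BGK}, and its version for systems to Brezis and Lieb \cite{BrL}.

Let $\WW$ be a sequentially weakly lower semicontinuous potential on a Hilbert space $\HH$. Suppose that it is bounded below, and that $\WW(0)=0$ is a local but not a global minimum, nondegenerate if $d=2$. For radial maps $U:\R^d\to\HH$, set
\begin{equation}\label{KP}
K(U)=\frac12\int_{\R^d}\|\nabla U(y)\|^2dy,\qquad P(U)=\int_{\R^d}\WW(U(y))\,dy .
\end{equation}
The first part of \cite{AS} (Theorems 1 and 2 there) solves the problem
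\begin{equation}\label{minpb}
\min\{K(U):\ U\not\equiv0,\ P(U)\leq-\kappa\},\qquad
\kappa=\begin{cases}1&\text{if } d\geq3,\\ 0&\text{if } d=2.\end{cases}
\end{equation}
The second part (Theorems 4 and 9 there) concerns the system
\begin{equation}\label{system}
\Delta u(x)=\nabla W(u(x)),\qquad x=(y,t)\in\R^d\times\R,
\end{equation}
and a heteroclinic orbit $e$ of $e''=\nabla W(e)$ which minimizes the action locally but not globally. Taking for $\WW(h)$ the difference between the actions of $e+h$ and $e$, one obtains from \eqref{minpb} a solution with $u(x)-e(t)\to0$ at infinity. It has least energy among the nontrivial solutions in a natural radial class. This is a homoclinic counterpart of the double layers of Alama, Bronsard and Gui \cite{ABG} and Schatzman \cite{Sch}, which were described as orbits in a Hilbert space in \cite{Smy}. For a recent application of the same abstract theorems to Cahn--Hilliard type equations, we refer to \cite{AS2}.

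Theorems \ref{thH} and \ref{thPDE} below contain these four results in full. Let us explain the main idea. When $d\geq3$, the constraint is easy to handle, because any small change in $P$ can be undone by a dilation. When $d=2$, the minimizer $V$ has $P(V)=0$, and dilations alter neither $K(V)$ nor $P(V)$. For this reason, two additional arguments appear in \cite{AS}. One shows that $P(V)=0$. The other \cite[Lemma 11]{AS} shows that the derivative of $P$ at $V$ does not vanish, by studying a hypothetical curve of heteroclinic orbits through the equipartition relation.

We dilate only a ball, namely the smallest one outside which $V$ stays close to $0$, and we push its exterior outwards or inwards without changing volumes. The integral of $\WW(V)$ over this ball is negative in every dimension. Hence $P$ is a strictly decreasing \emph{affine} function of the volume of the dilated ball, whereas $K$ increases with it. Shrinking the ball shows that the constraint is saturated. Adjusting its volume after a perturbation of $V$ amounts to solving one linear equation, and gives the Euler--Lagrange equation with an explicit positive multiplier (cf.\ Lemma \ref{multiplier}). This argument takes place in the abstract setting, and involves no property of heteroclinic orbits.

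Working in one variable shortens the other steps too. The limit of a minimizing sequence is obtained by integrating the weak limit of its derivatives. We thus dispense with the Ascoli theorem for the weak topology and, when $d=2$, with the global $L^2$ bound and the modified potential used in \cite{AS}. The Pohozaev identity, derived there from the stress-energy tensor on expanding boxes, follows from one differentiation and Tonelli's theorem.

Finally, we indicate what is borrowed. The constrained problem, and the scaling argument that turns the Pohozaev identity into the least energy property, are classical \cite{CGM,BL,BrL} (see also \cite[Lemma 1]{BJM}). The decay estimates are forms of the radial lemmas of \cite{Str,BL}. From \cite{AS} we keep the functional setting, the last exit radius, the use of Fatou's lemma inside and outside a ball, and the regularity argument. The closest antecedents of our deformation are also there: a global dilation restores the constraint for $d\geq3$ in \cite[Lemma 6]{AS}, and a piecewise affine change of the radius gives $P(V)=0$ in \cite[Theorem 2]{AS}. The volume variable is customary in symmetrization theory \cite{Tal}. The appendix rests on the familiar dissipation of mechanical energy along radial solutions \cite{Col,BLP}. A Pohozaev identity for cylindrically symmetric solutions of a related problem is given in \cite[Proposition 4]{AS2}. Our proofs assume only textbook facts on Sobolev spaces and on the Laplacian.

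\section{Existence of a minimizer in Hilbert spaces}\label{sec:H}

Let $d\geq2$, and let $\HH$ be a separable Hilbert space with norm $\|\cdot\|$. Our hypotheses on the potential are those of \cite{AS}:
\begin{itemize}
\item[(\textbf{H1})] $\WW:\HH\to[-\WW_m,+\infty]$ is sequentially weakly lower semicontinuous, where $0<\WW_m<\infty$.
\item[(\textbf{H2})] For some $\delta>0$, we have $\WW(h)\geq\alpha\|h\|^2$ whenever $\|h\|\leq\delta$. Here $\alpha=0$ if $d\geq3$, and $\alpha>0$ if $d=2$.
\item[(\textbf{H3})] $\WW(0)=0$, and $\WW(h_0)<0$ for some $h_0\in\HH$.
\end{itemize}
We denote by $\XX$ the set of radial maps $U:\R^d\to\HH$ such that $\nabla U\in L^2$, $\WW(U)\in L^1$, and $U\in L^{2d/(d-2)}$ if $d\geq3$, $U\in L^2$ if $d=2$. With the notation of \eqref{KP} and \eqref{minpb}, let
\[
\cA=\{U\in\XX:\ U\not\equiv0,\ P(U)\leq-\kappa\},\qquad T=\inf_{\cA}K .
\]

\subsection{The volume variable and the partial dilation}

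We regard a radial map as a function $U(s)$ of the volume $s=\omega_d|y|^d$ of the ball of radius $|y|$, and write $U'=dU/ds$. Set
\[
\theta=1-\frac2d\in[0,1),\qquad p(s)=|\nabla_y s|^2=d^2\omega_d^{2/d}s^{1+\theta},\qquad k_U=\frac12\,p\,\|U'\|^2 .
\]
Then $\sqrt{p(s)}$ is the area of the sphere enclosing the volume $s$, the Laplacian of $U$ is $(pU')'$, and
\[
K(U)=\int_0^\infty k_U\,ds,\qquad P(U)=\int_0^\infty\WW(U)\,ds .
\]
We also write $P_b(U)=\int_0^b\WW(U)\,ds$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|U(s_2)-U(s_1)\|^2\leq2K(U)\int_{s_1}^{s_2}\frac{ds}{p(s)},\qquad 0<s_1<s_2 .
\end{equation}

\begin{lemma}\label{profile}
A radial map $U$ belongs to $\XX$ if and only if $U\in H^1_{loc}((0,\infty);\HH)$, the functions $k_U$ and $\WW(U)$ are integrable on $(0,\infty)$, and $\lim_{s\to\infty}\|U(s)\|=0$.
\end{lemma}
\begin{proof}
On annuli this is a change of variables, so only $0$ and $\infty$ need attention. Let $U\in\XX$. If $d\geq3$, then $U$ has a limit at $\infty$ by \eqref{CS}, and the limit is $0$ since $U\in L^{2d/(d-2)}$. If $d=2$, then $U\in H^1((1,\infty);\HH)$, so again $U(s)\to0$.

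Conversely, assume the listed conditions. As $s\to0$, \eqref{CS} shows that $\|U(s)\|^2$ is $O(s^{-\theta})$ if $d\geq3$, and $O(|\ln s|)$ if $d=2$. Thus $U$ is square integrable near the origin. Moreover $\sqrt{p}\,\|U\|\to0$, so that integration by parts outside a small ball leaves no boundary term in the limit. Hence $U\in H^1_{loc}(\R^d;\HH)$. If $d\geq3$, the Sobolev inequality for the compactly supported scalar functions $(\|U\|-\epsilon)^+$ gives $U\in L^{2d/(d-2)}$ as $\epsilon\downarrow0$. If $d=2$, then $U\in L^2$, because $\alpha\|U\|^2\leq\WW(U)$ for large $s$. \qed
\end{proof}

By (\textbf{H2}), a map $U\in\cA$ cannot satisfy $\|U\|\leq\delta$ everywhere. Since it is continuous on $(0,\infty)$ and tends to $0$, it has a last exit point
\[
\tau(U)=\max\{s>0:\ \|U(s)\|\geq\delta\}.
\]
For $b=\tau(U)$ we have $\|U(b)\|=\delta$, and (\textbf{H1}), (\textbf{H2}) and the constraint give
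\begin{equation}\label{core}
b\,\WW_m\geq-P_b(U)\geq\kappa+\alpha\int_b^\infty\|U\|^2ds>0 .
\end{equation}

For $\lambda>0$, the usual dilation $U_\lambda(s)=U(s/\lambda)$ satisfies
\begin{equation}\label{scaling}
K(U_\lambda)=\lambda^\theta K(U),\qquad P(U_\lambda)=\lambda P(U).
\end{equation}
Given $b>0$, we define the \emph{partial dilation} of $U\in\XX$ at $b$ by
\[
U^\lambda(s)=\begin{cases}U(s/\lambda)&\text{if } 0<s\leq\lambda b,\\ U(s-(\lambda-1)b)&\text{if } s\geq\lambda b.\end{cases}
\]
Changing variables on each of the two intervals, we find
\begin{equation}\label{partial}
P(U^\lambda)=P(U)+(\lambda-1)P_b(U),\qquad K(U^\lambda)=\int_0^\infty w_\lambda k_U\,ds,
\end{equation}
where
\[
w_\lambda(s)=\begin{cases}\lambda^\theta&\text{if } s<b,\\ \big(1+(\lambda-1)\frac bs\big)^{1+\theta}&\text{if } s>b.\end{cases}
\]
By Lemma \ref{profile}, $U^\lambda\in\XX$. Clearly $U^\lambda\not\equiv0$ if $U\not\equiv0$.

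\subsection{The minimizer and its multiplier}

\begin{theorem}\label{thH}
Let $d\geq2$. Suppose that (\textbf{H1})--(\textbf{H3}) hold and that $\cA\neq\emptyset$. Then some $V\in\cA$ satisfies $K(V)=T$ and $P(V)=-\kappa$.
\end{theorem}
\begin{proof}
We claim that there is a minimizing sequence $U_j\in\cA$ such that
\begin{equation}\label{bounds}
\|U_j(s)\|\leq\min\{\delta,Cs^{-\gamma}\}\ \text{ for } s\geq b,\qquad P_b(U_j)\leq-\beta,
\end{equation}
with positive constants $b,\beta,\gamma,C$ independent of $j$. Start from any minimizing sequence, and let $M=\sup_jK(U_j)$.

If $d\geq3$, letting $s_2\to\infty$ in \eqref{CS} gives $\|U_j(s)\|\leq Cs^{-\theta/2}$. We choose $b$ with $Cb^{-\theta/2}\leq\delta$, and then $P_b(U_j)\leq P(U_j)\leq-1$.

If $d=2$, we may assume by \eqref{scaling} that $\tau(U_j)=1$, and we take $b=1$. Let $\beta_j=-P_1(U_j)$. Using \eqref{core} and $p(s)=4\pi s$, we obtain for $s\geq1$
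\[
\|U_j(s)\|^4=\Big(2\int_s^\infty\langle U_j,U_j'\rangle\Big)^2\leq4\int_s^\infty\|U_j\|^2\int_s^\infty\|U_j'\|^2\leq\frac{2M\beta_j}{\pi\alpha s}.
\]
Since $\beta_j\leq\WW_m$, this is the required decay. At $s=1$, the same inequality reads $\beta_j\geq\pi\alpha\delta^4/(2M)$. The claim is proved.

Along a subsequence, $U_j(b)\rightharpoonup h$ in $\HH$ and $U_j'\rightharpoonup Z$ in $L^2((0,\infty),p\,ds;\HH)$. Define $V(s)=h+\int_b^sZ$. Then $K(V)\leq T$, and
\[
U_j(s)=U_j(b)+\int_b^sU_j'\rightharpoonup V(s)\quad\text{for every } s>0 .
\]
In particular, $V$ inherits the first bound in \eqref{bounds}. The functions $\WW(U_j)$ and $\WW(V)$ are therefore bounded below by $-\WW_m$ on $(0,b)$, and by $0$ on $(b,\infty)$. By (\textbf{H1}) and Fatou's lemma, $\WW(V)$ is integrable, $P(V)\leq-\kappa$, and $P_b(V)\leq-\beta$. The last inequality excludes $V\equiv0$. In view of Lemma \ref{profile}, we conclude that $V\in\cA$ and $K(V)=T$.

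Finally, suppose that $P(V)<-\kappa$, and consider the partial dilation at $\tau(V)$. For $\lambda<1$ close to $1$, we have $V^\lambda\in\cA$ by \eqref{partial}. Now $w_\lambda\leq1$, with strict inequality on $(\tau(V),\infty)$. On this interval $V$ is not constant, since its norm goes from $\delta$ to $0$. Thus $K(V^\lambda)<T$, which is impossible. \qed
\end{proof}

The same deformation provides the Euler--Lagrange equation.

\begin{lemma}\label{multiplier}
Let $V$ be given by Theorem \ref{thH}, let $b=\tau(V)$, and set
\begin{equation}\label{nu}
\nu=\frac1{|P_b(V)|}\Big(\theta\int_0^bk_V\,ds+(1+\theta)\int_b^\infty\frac bs\,k_V\,ds\Big).
\end{equation}
Then $0<\nu<\infty$. Moreover, let $\Phi$ be such that $V+\epsilon\Phi\in\XX$ for small $|\epsilon|$, and
\[
\WW(V+\epsilon\Phi)=\WW(V)+\epsilon G+o(\epsilon)\quad\text{in } L^1(\R^d)
\]
for some $G\in L^1(\R^d)$. Then
\[
\int_{\R^d}\big(\langle\nabla V,\nabla\Phi\rangle+\nu G\big)\,dy=0 .
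\]
\end{lemma}
\begin{proof}
We have $P_b(V)<0$ by \eqref{core}, and $V$ is not constant on $(b,\infty)$. Hence $0<\nu<\infty$. Let $U=V+\epsilon\Phi$, keeping $b$ fixed. Since $P_b(U)\to P_b(V)<0$ as $\epsilon\to0$, for small $|\epsilon|$ we have $U\not\equiv0$, and we can set
\[
\lambda=1+\frac{P(U)-P(V)}{|P_b(U)|}=1+\frac{\epsilon}{|P_b(V)|}\int_{\R^d}G\,dy+o(\epsilon).
\]
By \eqref{partial}, the partial dilation at $b$ satisfies $P(U^\lambda)=P(V)$, so $U^\lambda\in\cA$. Next, we have uniformly in $s$
\[
w_\lambda=1+(\lambda-1)q+O((\lambda-1)^2),
\]
where the bounded function $q$ equals $\theta$ on $(0,b)$ and $(1+\theta)b/s$ on $(b,\infty)$. As $k_U\to k_V$ in $L^1(0,\infty)$, it follows that
\begin{align*}
T\leq K(U^\lambda)&=K(U)+(\lambda-1)\int_0^\infty q\,k_V\,ds+o(\epsilon)\\
&=T+\epsilon\int_{\R^d}\big(\langle\nabla V,\nabla\Phi\rangle+\nu G\big)\,dy+o(\epsilon).
\end{align*}
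Both signs of $\epsilon$ are allowed, so the last integral vanishes. \qed
\end{proof}

\section{The ground state associated with a heteroclinic orbit}\label{sec:PDE}

We turn to system \eqref{system}, with $d,m\geq2$. We are given a potential $W$, two distinct points $a^\pm\in\R^m$, and an orbit $e\in C^2(\R;\R^m)$ such that
\begin{subequations}\label{hyp}
\begin{gather}
W\in C^2(\R^m),\quad W\geq0,\quad W(a^\pm)=0,\quad D^2W(a^\pm)\text{ is positive definite},\\
\nabla W\text{ is Lipschitz on $\R^m$, with constant } L,\\
e''=\nabla W(e),\qquad\lim_{t\to\pm\infty}e(t)=a^\pm .
\end{gather}
Only when $d=2$, we require in addition that
\begin{equation}
W\circ\sigma=W,\qquad e(-t)=\sigma e(t)\quad\forall t\in\R,
\end{equation}
\end{subequations}
where $\sigma$ is the reflection exchanging $a^-$ and $a^+$. In that case we place the origin of $\R^m$ at $e(0)$, so that $\sigma$ is linear and orthogonal.

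Near $\pm\infty$, the function $\rho=|e-a^\pm|^2$ satisfies $\rho''\geq2(e-a^\pm)\cdot\nabla W(e)\geq c\rho$ with $c>0$. By the maximum principle it decays exponentially. So do $W(e)$, $e''$ and, by interpolation, $e'$. In particular, the action $E_1(e)=\int_\R\big(\frac12|e'|^2+W(e)\big)dt$ is finite. Let
\[
\HH=\begin{cases}L^2(\R;\R^m)&\text{if } d\geq3,\\ \{h\in L^2(\R;\R^m):\ h(-t)=\sigma h(t)\text{ a.e.}\}&\text{if } d=2,\end{cases}
\]
and let $\HH^1=\HH\cap H^1(\R;\R^m)$, with the $H^1$ norm. The effective potential is
\[
\WW(h)=\begin{cases}E_1(e+h)-E_1(e)&\text{if } h\in\HH^1,\\ +\infty&\text{if } h\in\HH\setminus\HH^1.\end{cases}
\]
Set $g(t,z)=\nabla W(e(t)+z)-\nabla W(e(t))$, so that $|g(t,z)|\leq L|z|$, and
\[
D\WW(h)\eta=\int_\R\big(\partial_th\cdot\partial_t\eta+g(t,h)\cdot\eta\big)\,dt,\qquad h,\eta\in\HH^1 .
\]
Taylor's formula and the identity $\int_\R e'\cdot\partial_t\eta=-\int_\R\nabla W(e)\cdot\eta$ give
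\begin{equation}\label{taylor}
\Big|\WW(h+\eta)-\WW(h)-D\WW(h)\eta-\frac12\|\partial_t\eta\|^2\Big|\leq\frac L2\|\eta\|^2 .
\end{equation}
Thus $\WW$ is finite and differentiable on $\HH^1$, with Lipschitz derivative $D\WW$. The case $h=0$ yields
\begin{equation}\label{garding}
\|\partial_t\eta\|^2\leq2\WW(\eta)+L\|\eta\|^2,\qquad\forall\eta\in\HH^1 .
\end{equation}

To $\Xi\in\XX$ we associate the map $\xi(y,t)=[\Xi(y)](t)$, and we write $e+\xi$ for $e(t)+\xi(y,t)$. Its renormalized energy is
\[
\mathcal E(e+\xi)=K(\Xi)+P(\Xi).
\]
Note that $e+\xi$ is a weak solution of \eqref{system} exactly when
\begin{equation}\label{eqxi}
\Delta\xi=g(t,\xi)\quad\text{in the sense of distributions in } \R^{d+1}.
\end{equation}

\begin{theorem}\label{thPDE}
Let $d\geq2$, and assume \eqref{hyp}. Suppose that $\WW$ satisfies (\textbf{H2}), and that $\WW(h_0)<0$ for some $h_0\in\HH^1$. Then \eqref{system} has a solution $u\in C^2(\R^{d+1};\R^m)$, of the form $u(y,t)=e(t)+[\tilde V(y)](t)$ with $\tilde V\in\XX$, such that:
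\begin{itemize}
\item[(i)] $u$ is radial in $y$. If $d=2$, also $u(y,-t)=\sigma u(y,t)$.
\item[(ii)] $u(x)-e(t)$ does not vanish identically, and tends to $0$ as $|x|\to\infty$.
\item[(iii)] $\mathcal E(u)\leq\mathcal E(e+\xi)$ for every $\Xi\in\XX\setminus\{0\}$ such that $e+\xi$ is a weak solution of \eqref{system}.
\end{itemize}
\end{theorem}
\begin{proof}
We first check that Theorem \ref{thH} applies. Clearly $\WW\geq-E_1(e)$ and $\WW(0)=0$. Let $h_j\rightharpoonup h$ in $\HH$, with $\WW(h_j)$ bounded. By \eqref{garding}, $h_j$ is bounded in $\HH^1$, hence converges to $h$ weakly in $\HH^1$ and pointwise. The weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give $E_1(e+h)\leq\liminf_jE_1(e+h_j)$. This proves (\textbf{H1}). Moreover, $U(s)=\min\{1,(R+1-s)^+\}h_0$ satisfies
\[
P(U)=R\,\WW(h_0)+\int_0^1\WW(rh_0)\,dr,
\]
so it belongs to $\cA$ for large $R$. Let $V$ be the minimizer of Theorem \ref{thH}, and $\nu>0$ the number \eqref{nu}.

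The next lemma gathers the regularity that we need. We denote by $B_R$ the balls of $\R^d$ centered at $0$, and by $B(x,r)$ the balls of $\R^{d+1}$.

\begin{lemma}\label{regularity}
Let $\Xi\in\XX$. Then $\xi\in H^1(B_R\times\R;\R^m)$ for every $R>0$. If \eqref{eqxi} holds, then in addition $\xi\in H^2(B_R\times\R;\R^m)$ for every $R>0$, $\xi\in C^2(\R^{d+1};\R^m)$, and $\xi(x)\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
By Fubini's theorem, $\xi$ and $\nabla_y\xi$ belong to $L^2(B_R\times\R)$. So does $\partial_t\xi$, as we see by integrating \eqref{garding}, with $\eta=\Xi(y)$, over $B_R$.

Now assume \eqref{eqxi}, so that $|\Delta\xi|\leq L|\xi|$. For $\chi\in C_c^\infty(\R^d)$, both $\chi(y)\xi$ and its Laplacian lie in $L^2(\R^{d+1})$. By the Fourier transform, $\chi\xi\in H^2(\R^{d+1})$.

We recall two interior results \cite[Chapters 4 and 9]{GT}. If $w$ and $\Delta w$ are in $L^r$ on a ball, with $1<r<\infty$, then $w\in W^{2,r}$ on any smaller concentric ball, with norm at most $C(\|w\|_{L^r}+\|\Delta w\|_{L^r})$. If $\Delta w$ is locally H\"older continuous, then $w\in C^2$. Starting from $r=2$, and alternating the first result with the Sobolev embedding finitely many times, we get
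\[
\|\xi\|_{C^1(B(x,1))}\leq C\|\xi\|_{L^2(B(x,2))},
\]
with $C$ independent of $x$. Thus $g(t,\xi)$ is locally Lipschitz, and $\xi\in C^2$. As $|y|\to\infty$, the right hand side tends to $0$ uniformly in $t$, since $\|\Xi(y)\|\to0$ by Lemma \ref{profile}. As $|t|\to\infty$, it tends to $0$ uniformly for $|y|\leq R$, since $\xi\in L^2(B_{R+2}\times\R)$. Hence $\xi(x)\to0$ as $|x|\to\infty$. \qed
\end{proof}

Let $v(y,t)=[V(y)](t)$, and for $\phi\in C_c^\infty(\R^{d+1};\R^m)$ put
\[
\ell(\phi)=\int_{\R^{d+1}}\Big(\nabla_yv\cdot\nabla_y\phi+\nu\big(\partial_tv\cdot\partial_t\phi+g(t,v)\cdot\phi\big)\Big)dx .
\]
Suppose first that $\phi$ has the symmetries in (i), and let $\Phi(y)=\phi(y,\cdot)\in\HH^1$. By Lemma \ref{regularity}, $G=D\WW(V)\Phi$ is integrable on $\R^d$. By \eqref{taylor}, we have $\WW(V+\epsilon\Phi)=\WW(V)+\epsilon G+O(\epsilon^2)$ in $L^1(\R^d)$, and in particular $V+\epsilon\Phi\in\XX$. Lemma \ref{multiplier} therefore gives $\ell(\phi)=0$.

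For a general $\phi$, the value $\ell(\phi)$ is unchanged when $\phi$ is replaced by $\phi(Qy,t)$ with $Q\in O(d)$. When $d=2$, the same holds for $\sigma\phi(y,-t)$, because $g(-t,\sigma z)=\sigma g(t,z)$. Averaging $\phi$ over these transformations, we obtain $\ell(\phi)=0$ for all $\phi$, that is,
\[
\nu^{-1}\Delta_yv+\partial_t^2v=g(t,v).
\]
Consequently, the map associated with $\tilde V(y)=V(y/\sqrt\nu)$ solves \eqref{eqxi}. Since $\tilde V\in\XX\setminus\{0\}$, Lemma \ref{regularity} shows that $u(y,t)=e(t)+[\tilde V(y)](t)$ is a $C^2$ solution of \eqref{system} satisfying (i) and (ii).

It remains to prove (iii). For any $\Xi$ as in (iii), including $\tilde V$, Lemma \ref{pohozaev} below gives
\[
P(\Xi)=-\theta K(\Xi),\qquad\text{hence}\qquad\mathcal E(e+\xi)=\frac2dK(\Xi)>0 .
\]
So we have to show that $K(\Xi)\geq K(\tilde V)$. If $d=2$, then $\Xi\in\cA$, and $K(\Xi)\geq T=K(\tilde V)$. If $d\geq3$, take $\lambda=(\theta K(\Xi))^{-1}$ in \eqref{scaling}. Then $P(\Xi_\lambda)=-1$, and so
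\[
T\leq K(\Xi_\lambda)=\theta^{-\theta}K(\Xi)^{1-\theta}.
\]
Equality holds for $\Xi=\tilde V$, because the only dilation of $V$ with $P=-1$ is $V$ itself. As $\theta<1$, the proof is complete. \qed
\end{proof}

\appendix
\section{The Pohozaev identity}

Here we prove the identity used for property (iii), by viewing \eqref{eqxi} as an O.D.E. in $\HH$.

\begin{lemma}\label{pohozaev}
In the setting of Theorem \ref{thPDE}, let $\Xi\in\XX$ be such that \eqref{eqxi} holds. Then $P(\Xi)=-\theta K(\Xi)$.
\end{lemma}
\begin{proof}
Let $I$ be an open interval with compact closure in $(0,\infty)$. By Lemma \ref{regularity}, the map $(s,t)\mapsto[\Xi(s)](t)$ belongs to $H^2(I\times\R;\R^m)$. Thus $\Xi\in H^2(I;\HH)\cap H^1(I;\HH^1)$, and \eqref{eqxi} becomes
\[
(p\,\Xi')'=-\partial_t^2\Xi+g(\cdot,\Xi)\quad\text{in $\HH$, for a.e. } s .
\]
Since $\WW$ has a Lipschitz derivative on $\HH^1$, the function $\WW(\Xi)$ is absolutely continuous on $I$, as is $k=k_\Xi$. The chain rule and an integration by parts in $t$ give, for a.e.\ $s$,
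\[
\frac{d}{ds}\WW(\Xi)=D\WW(\Xi)\Xi'=\langle(p\,\Xi')',\Xi'\rangle=k'+\frac{p'}{2}\|\Xi'\|^2=k'+(1+\theta)\frac ks .
\]
Therefore $F=k-\WW(\Xi)$ satisfies $F'=-(1+\theta)k/s\leq0$ on $(0,\infty)$. Being monotone and integrable, $F$ tends to $0$ at infinity. By Tonelli's theorem,
\[
K(\Xi)-P(\Xi)=\int_0^\infty F\,ds=(1+\theta)\int_0^\infty\!\int_s^\infty\frac{k(r)}{r}\,dr\,ds=(1+\theta)K(\Xi),
\]
which is the desired identity. \qed
\end{proof}

\end{document}
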